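\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title[Counting minimal tori in the three-sphere]{Counting minimal tori in the
three-sphere by area and spectral genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem*{Theorem}{Theorem}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\begin{abstract}
Minimal tori in the round three-sphere come in isospectral families
labelled by hyperelliptic curves. We determine the growth exponent
of the number of these families. For every $g\geqslant1,$ the number
of families with a nonsingular spectral curve of genus $g$ and area
at most $A$ is $A^{g+2},$ up to a power of $\log A.$ No restriction
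is imposed on the curvature or on the conformal type. The main tool
is a bound for Floquet multipliers obtained by counting eigenvalues
of twisted Laplace operators.
\end{abstract}
\maketitle

\section*{Introduction}

Let $F$ be a minimal immersion of a torus in the unit sphere
$\mathbb{S}^3.$ In 2013 Brendle proved in the paper~\cite{Brendle}
that if $F$ is an embedding, then its image is the Clifford torus.
Immersed minimal tori, on the contrary, are plentiful, and one may
ask how many of them have area at most $A.$ Counting questions of
this kind are classical for closed geodesics, and for surfaces
in hyperbolic three-manifolds one has the theorem of Kahn and
Markovi\'c~\cite{KM}.

In 1990 Hitchin~\cite{Hitchin} attached to every minimal torus
a hyperelliptic curve, called its spectral curve. Closely related
results are due to Pinkall and Sterling~\cite{PS} and to
Bobenko~\cite{Bobenko}. The tori with a given nonsingular
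spectral curve of genus $g$ and given Floquet multipliers form one
family, on which the area is constant. The difficulty is that a curve
belongs to a torus only if it satisfies transcendental period
conditions. Let us recall what is known about their solutions.

\begin{itemize}
\item[$g\leqslant1$] These are the tori with a continuous symmetry,
studied by Lawson~\cite{Lawson} in 1970 and by Hsiang and
Lawson~\cite{HL} in 1971. Carberry and Ogilvie~\cite{CO} described
the corresponding spectral data in 2020.
\item[any $g$] Carberry~\cite{Carberry} proved in 2007 that every
genus occurs infinitely often. Carberry and Schmidt~\cite{CS} proved
in 2016 that the spectral curves of constant mean curvature tori
in $\mathbb{S}^3$ are dense among all admissible curves.
\item[large $g$] Ferus, Leschke, Pedit and Pinkall~\cite{FLPP}
proved in 2001 that the area grows at least quadratically with $g.$
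\end{itemize}

These results do not tell how the number of tori of a given spectral
genus depends on the area. This is the problem studied here.

\begin{Definition}
Let $\mathcal{H}^g$ be the space of sets
$\alpha=\{\alpha_1,\dots,\alpha_g\}$ of $g$ distinct points of the
punctured open unit disc, and let $X_\alpha$ be the compact curve
$$
y^2=\lambda\prod_{j=1}^g(\lambda-\alpha_j)(1-\bar\alpha_j\lambda).
$$
Let $\mathcal{S}_g(A)\subset\mathcal{H}^g$ consist of those $\alpha$
for which $X_\alpha$ is the spectral curve of a minimally immersed
torus in $\mathbb{S}^3$ of area at most $A.$ We denote by $N_g(A)$
the number of connected components of $\mathcal{S}_g(A).$
\end{Definition}

Congruent tori, and tori covering the same torus, have the same
$\alpha$ up to $\alpha\mapsto\pm\alpha,\pm\bar\alpha.$ Thus $N_g(A)$
counts geometrically different families, up to a factor of at most
four. Our result is as follows.

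\begin{Theorem}
For every $g\geqslant1$ there are positive constants $c,C,A_0$
such that
$$
c\,A^{g+2}\leqslant N_g(A)\leqslant C\,A^{g+2}(\log A)^{2g+1}
\qquad\text{for all }A\geqslant A_0.
$$
The lower bound holds already for the number of components that
are single points. In particular,
$$
\lim_{A\to\infty}\frac{\log N_g(A)}{\log A}=g+2.
$$
\end{Theorem}

It follows that the total number of families of minimal tori of area
at most $A$ grows faster than any power of $A,$ and that the families
of genus $g$ eventually outnumber all those of smaller genus.
The Theorem settles the exponent, but we do not obtain an asymptotic
formula, and we do not know whether the logarithm can be removed.
Singular spectral curves are not counted.

The main difficulty is the upper bound. The period conditions assign
to a torus $2g+4$ integers. We cannot simply confine them to a box,
because branch points may collide and the torus may be conformally
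very long. Long tori are handled by counting eigenvalues of twisted
Laplace operators. Collisions produce long flat cylinders, and we show
that each of them enlarges the range of some integers by the same
factor by which it reduces the range of others. The same balance makes
the volumes of strata of flat surfaces finite, see Masur and
Smillie~\cite{MS}. For the lower bound we open double points of a
rational curve, a method used by Ercolani, Kn\"orrer and
Trubowitz~\cite{EKT} and by Carberry~\cite{Carberry}.

Throughout the paper $c$ and $C$ denote positive constants depending
only on $g,$ and so do the constants implied by $O(\cdot).$ We write
$D(z,r)$ for an open disc in the $\lambda$-plane, and
$\mathbb{D}=D(0,1).$

\section{Spectral curves and period conditions}

Let $P_0,P_\infty\in X_\alpha$ be the points over $\lambda=0,\infty,$
and let $X^+$ be the part of $X_\alpha$ over $|\lambda|\leqslant1.$
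Let $\sigma$ be the hyperelliptic involution. Let $\rho$ be the
antiholomorphic involution which covers $\lambda\mapsto1/\bar\lambda$
and fixes $\partial X^+$ pointwise.

We denote by $\mathcal{B}_\alpha$ the real vector space of
differentials
$$
\Theta=\frac{Q(\lambda)\,d\lambda}{\lambda y},\qquad
\deg Q\leqslant g+1,\qquad\rho^*\Theta=-\bar\Theta,
$$
with purely imaginary periods. Near $P_0$ such a differential has
a unique $\sigma$-odd primitive $q=\beta(\Theta)/y+O(y),$ and
$\beta:\mathcal{B}_\alpha\to\mathbb{C}$ is an isomorphism of real
vector spaces. We call $\Theta$ \emph{closing} if $\Theta=d\log\mu$
for a holomorphic function
$\mu:X_\alpha\setminus\{P_0,P_\infty\}\to\mathbb{C}^*$ such that
$\mu\circ\sigma=1/\mu$ and $\mu=1$ over $\lambda=\pm1.$

Let $F:\mathbb{C}/\Lambda\to\mathbb{S}^3=SU(2)$ be a conformal minimal
immersion, where $\Lambda=\mathbb{Z}+\mathbb{Z}\tau.$ We always take
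$|\Re\tau|\leqslant\frac12,$ $|\tau|\geqslant1$ and $T=\Im\tau>0.$
Put $\Phi=\frac12F^{-1}dF$ and $\nabla=d+\Phi,$ and mark the
$(1,0)$ and $(0,1)$ parts by one and two primes. The connections
$$
\nabla^\lambda=\nabla-\lambda^{-1}\Phi'-\lambda\Phi''
$$
on the trivial bundle $\mathbb{C}^2$ are flat for $\lambda\ne0$ and
unitary for $|\lambda|=1.$ The spectral curve parametrizes the
eigenlines of their holonomy. We need the following facts from the
paper~\cite{Hitchin}, see also~\cite{Carberry,CS}.

\begin{Proposition}\label{Hitchin}
Suppose that $F$ has spectral curve $X_\alpha.$ Then there are closing
differentials $\Theta_j=d\log\mu_j\in\mathcal{B}_\alpha,$ $j=1,2,$
with $\beta(\Theta_2)=\tau\beta(\Theta_1)\ne0,$ and with the following
property. For each $\xi\in X_\alpha\setminus\{P_0,P_\infty\}$ the
connection $\nabla^{\lambda(\xi)}$ has a nonzero parallel section
over $\mathbb{C}$ which is multiplied by $\mu_1(\xi)$ and
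$\mu_2(\xi)$ under the translations by $1$ and $\tau.$ Moreover,
\begin{equation}\label{area}
\Area(F)=2\,\bigl|\Res_{P_0}q_1\Theta_2\bigr|.
\end{equation}
Conversely, if $\mathcal{B}_\alpha$ contains two linearly independent
closing differentials, then $X_\alpha$ is the spectral curve of
a minimal torus whose area is given by~\eqref{area}.
\end{Proposition}

Let us express the closing condition in coordinates. Put
$Z=\alpha\cup\{0,1,-1\}.$ Let $\Gamma$ be a tree of least total length
with vertex set $Z$ and straight edges, and let $E$ be the set of its
$g+2$ edges. An edge of $\Gamma$ cannot be replaced by a shorter one.
Hence $\Gamma$ is embedded, its edges have length at most $1,$ and the
open disc having an edge as diameter contains no point of $Z.$

We orient each edge $e$ and choose a lift $\tilde e$ to $X^+.$ Put
$$
\nu_e(\Theta)=\frac1{\pi i}\int_{\tilde e}\Theta,
$$
where at $P_0$ the primitive $q$ is assigned the value $0.$

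\begin{Proposition}\label{closing}
The numbers $\nu_e(\Theta)$ are real. The differential $\Theta$ is
closing if and only if they are integers and their sum along the path
in $\Gamma$ from $-1$ to $1$ is even.
\end{Proposition}

\noindent{\bf Proof.} The form $\Re\Theta$ has a single-valued
$\sigma$-odd primitive $h,$ and $h\circ\rho=-h.$ Thus $h$ vanishes
on $\partial X^+$ and over $\alpha,$ and $h=\Re q$ near $P_0.$ This
gives the first statement.

If $\Theta=d\log\mu$ is closing, then $\mu=\pm1$ over $\alpha,$
$\mu=1$ over $\pm1,$ and $\mu=\pm e^q$ near $P_0.$ The stated
conditions follow. Conversely, suppose that they hold. The surface
$X^+$ retracts onto the preimage of $\Gamma,$ and a closed path in this
preimage passes over each edge an even number of times. So $e^q$
continues to a single-valued function on $X^+\setminus\{P_0\}.$
It has modulus one on $\partial X^+$ and extends by reflection.
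The parity condition shows that one of the functions $\pm e^q$
equals $1$ over both points $\pm1.$ $\Box$

From now on until the end of Section~\ref{counting-section} we
consider a torus $F$ with spectral curve $X_\alpha$ and
$\Area(F)\leqslant A,$ where $A\geqslant2.$ Its \emph{labels} are the
vectors $m=\nu(\Theta_1)$ and $n=\nu(\Theta_2)$ in $\mathbb{Z}^E.$
The differential
$$
\omega=\frac{\tau\Theta_1-\Theta_2}{\pi i}=f(\lambda)\,d\lambda
$$
is holomorphic at $P_0,$ so $f=P(\lambda)/y$ with a polynomial $P$
of degree at most $g.$ We have
\begin{equation}\label{p}
p_e:=\int_{\tilde e}\omega=m_e\tau-n_e.
\end{equation}

\begin{Proposition}\label{norm}
We have $\frac i2\int_{X^+}\omega\wedge\bar\omega=T\Area(F)/\pi.$
\end{Proposition}

\noindent{\bf Proof.} The function
$\phi=2(\bar\tau\log|\mu_1|-\log|\mu_2|)$ vanishes on $\partial X^+.$
It satisfies $d(\pi i\phi\,\omega)=\pi^2\bar\omega\wedge\omega,$ and
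$\phi=\bar\tau q_1-q_2+O(|y|)$ near $P_0.$ By Stokes' theorem,
$$
\pi^2\int_{X^+}\bar\omega\wedge\omega
=-2\pi i\Res_{P_0}(\bar\tau q_1-q_2)(\tau\Theta_1-\Theta_2)
=4\pi T\Res_{P_0}q_1\Theta_2.
$$
It remains to take absolute values and use~\eqref{area}. $\Box$

\section{Floquet multipliers and eigenvalues of twisted Laplace operators}

The periods of $\omega$ lie in $2\Lambda.$ Hence there is a holomorphic
map $b:X^+\to\mathbb{C}/2\Lambda$ with $db=\omega,$ which away from
$P_0$ is given by
$$
b=\frac{\tau\log\mu_1-\log\mu_2}{\pi i}.
$$
Proposition~\ref{norm} bounds the average number of preimages of
a point under $b.$ For long tori we need a bound at every point.

\begin{Proposition}\label{valence}
The map $b$ takes each value at most $CA$ times in the interior
of $X^+.$
\end{Proposition}

\noindent{\bf Proof.} Let $\xi_1,\dots,\xi_N$ be points with the same
value of $b,$ lying over distinct points
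$\lambda_1,\dots,\lambda_N\in\mathbb{D}\setminus\{0\}.$ It suffices
to prove that $N\leqslant CA.$

We can choose the logarithms so that
$\tau\log\mu_1(\xi_j)-\log\mu_2(\xi_j)$ does not depend on $j.$
Let $z$ be the coordinate on $\mathbb{C}.$ We multiply the parallel
section corresponding to $\xi_j$ by $\exp(-z\log\mu_1(\xi_j)).$
The resulting sections have the same multipliers, and a common factor
$e^{\kappa z}$ makes these multipliers unitary. We obtain a flat
unitary line bundle $L$ on the torus and nonzero sections $\psi_j$
of $\mathbb{C}^2\otimes L$ such that
$$
\nabla''\psi_j=\lambda_j\Phi''\psi_j.
$$

For complex numbers $c_j$ put
$$
\psi=\sum_jc_j\psi_j,\qquad
\psi_\lambda=\sum_j\frac{c_j\psi_j}{\lambda-\lambda_j}.
$$
Then $(\nabla^\lambda)''\psi_\lambda=-\Phi''\psi.$ For a flat unitary
connection on a closed surface, the $(1,0)$ and $(0,1)$ derivatives of
a section have the same $L^2$ norm. Therefore
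\begin{equation}\label{circle}
\|(\nabla^\lambda)'\psi_\lambda\|=\|(\nabla^\lambda)''\psi_\lambda\|
=\|\Phi''\psi\|\qquad\text{for }|\lambda|=1.
\end{equation}
The $L^2$-valued function $\lambda(\nabla^\lambda)'\psi_\lambda$ is
holomorphic for $1\leqslant|\lambda|\leqslant\infty,$ and its value
at infinity is $\nabla'\psi.$ By the maximum principle,
$\|\nabla'\psi\|\leqslant\|\Phi''\psi\|.$

We equip the torus with the metric induced by $F.$ Then $|\Phi|$
is an absolute constant. Since $d=\nabla-\Phi$ is flat and unitary
on $\mathbb{C}^2\otimes L,$ we obtain
\begin{equation}\label{Rayleigh}
\|d\psi\|^2=2\|d'\psi\|^2\leqslant C_0\|\psi\|^2
\end{equation}
with an absolute constant $C_0.$

The sections $\psi_j$ are linearly independent. Indeed, if $\psi=0,$
then~\eqref{circle} shows that $\psi_\lambda$ is
$\nabla^\lambda$-parallel for all $|\lambda|=1.$ Since $\mu_1$ is not
constant, it takes a given value at only finitely many points of
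$\partial X^+.$ So $\psi_\lambda=0$ for infinitely many $\lambda,$
and all $c_j$ vanish.

It follows from~\eqref{Rayleigh} that the Laplace operator
$\Delta_L$ on $L$ has at least $N/2$ eigenvalues not exceeding $C_0.$
The heat kernel of $\Delta_L$ is dominated by the scalar heat kernel,
as one sees by writing both as sums over the deck group. By the
theorem of Cheng, Li and Yau~\cite{CLY}, the heat kernel of a closed
minimal surface in $\mathbb{S}^3$ is bounded on the diagonal by that
of the unit two-sphere. Hence
$$
N\leqslant2e^{C_0}\tr e^{-\Delta_L}\leqslant2e^{C_0}\tr e^{-\Delta}
\leqslant CA.\qquad\Box
$$

Let $B=\{0,\alpha_j,1/\bar\alpha_j\}$ be the set of finite branch
values of $X_\alpha,$ and put
$$
M=\min\bigl(\sqrt{TA},A\bigr).
$$

\begin{Proposition}\label{pointwise}
Let $|z|\leqslant1$ and $0<t\leqslant1.$ If $|\lambda-z|\leqslant t$
and $\dist(\lambda,B)\geqslant t/2,$ then
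$|f(\lambda)|\leqslant CM/t.$
\end{Proposition}

\noindent{\bf Proof.} Since $B$ has $2g+1$ points, there is a disc
$D'\subset D(z,t)\cap\mathbb{D}$ of radius $ct$ whose distance from
$B$ is at least $ct.$ The values of $|y|$ at $\lambda$ and at all
points of $D'$ are comparable. Put $K=t\sup_{D'}|f|.$ All norms on
the space of polynomials of degree at most $g$ are equivalent, so
$$
t|f(\lambda)|\leqslant CK,\qquad K^2\leqslant C\int_{D'}|f|^2.
$$
Proposition~\ref{norm} now gives $K^2\leqslant CTA.$

A primitive of $f$ maps $D'$ into a horizontal strip of height $CK.$
The image of this strip in $\mathbb{C}/2\Lambda$ has area at most
$CK,$ because $2\in2\Lambda.$ By Proposition~\ref{valence},
$\int_{D'}|f|^2\leqslant CAK.$ Hence also $K\leqslant CA.$ $\Box$

\section{Clusters of branch points and the structure of the periods}

Put $Z^*=B\cup\{1,-1\}.$ For a subset $S\subset Z^*$ let
$$
r_S=\diam S,\qquad r'_S=\min\bigl(1,\dist(S,Z^*\setminus S)\bigr).
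$$
We call $S$ a \emph{cluster} if it meets $Z$ and $r'_S>100r_S.$
Single points of $Z$ are clusters. Any two clusters are disjoint
or nested.

We fix a point $z_S\in S\cap Z$ in each cluster. A cluster is called
\emph{active} if it has an even number of points and
$\overline{D(z_S,r_S)}\subset\mathbb{D}.$ Active clusters are subsets
of $\alpha\cup\{0\}$ with at least two points, so there are at most
$g$ of them.

\begin{Proposition}\label{structure}
One can attach to each active cluster $S$ a number $L_S>0,$ a linear
form $\ell_S$ on $\mathbb{R}^E$ and a vector
$\varepsilon_S\in\mathbb{R}^E$ with the following properties.
\begin{enumerate}
\item The coefficients of $\ell_S$ and $\varepsilon_S$ belong to
$\{0,1,-1\}.$
\item We have $\ell_S(\varepsilon_{S'})=0$ for all active $S,S'.$
Every linear relation between the forms $\ell_S$ also holds between
the vectors $\varepsilon_S.$
\item We have $|\ell_S(p)|\leqslant CM$ and
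$L_S|\ell_S(p)|^2\leqslant CTA.$
\item The vector $p=(p_e)$ satisfies
$$
p=\sum_{S\ \mathrm{active}}\frac{L_S\,\ell_S(p)}{\pi i}\,\varepsilon_S+O(M).
$$
\end{enumerate}
\end{Proposition}

\noindent{\bf Proof.} We start with the integral of $\omega$ across
the annulus surrounding a cluster. Let $S$ be any cluster and let
$z\in S\cap Z.$ We write $r=r_S,$ $r'=r'_S$ and $w=\lambda-z.$
In the annulus $r<|w|<r'$ we have
$$
\omega=\sum_ka_kw^k\,\frac{dw}{w},
$$
where $k$ runs over $\mathbb{Z}$ if $S$ contains an even number
of branch values, and over $\frac12+\mathbb{Z}$ otherwise.
By Proposition~\ref{pointwise} the sum $\sum a_kw^k$ is bounded by
$CM$ for $2r\leqslant|w|\leqslant r'/2.$ Cauchy's estimates give
$|a_0|\leqslant CM.$ They also show that along any radial segment
\begin{equation}\label{radial}
\int_{4r\leqslant|w|\leqslant r'/4}\omega=a_0L_S+O(M),\qquad
L_S=\log\frac{r'}{16r}.
\end{equation}
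Here the term $a_0L_S$ is absent if $k$ is half-integer or if $r=0.$
Up to sign, $a_0$ does not depend on the choice of $z.$

Suppose that $r>0,$ that $k$ is integer, and that
$\overline{D(z_S,r)}$ contains a point $\zeta$ with $|\zeta|=1.$
The circle $|\lambda-\zeta|=2r|\lambda+\zeta|$ surrounds $S$ inside
the annulus. It is invariant under $\lambda\mapsto1/\bar\lambda,$ and
$\rho$ maps its closed lift $\gamma$ to itself with the opposite
orientation. Since $\rho^*\Theta_j=-\bar\Theta_j,$ the periods
$\int_\gamma\Theta_j$ are real. They are also imaginary, so they
vanish and $a_0=0.$ Thus only active clusters can have $a_0\ne0.$

Let $S$ be active and put $\delta=1-|z_S|.$ The cluster contains
some $\alpha_j,$ and $1-|\alpha_j|<2\delta.$ If
$\delta\leqslant\frac14,$ then
$r'\leqslant|\alpha_j-1/\bar\alpha_j|\leqslant6\delta.$ Otherwise
$r'\leqslant1\leqslant6\delta.$ In both cases the annulus
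$r<|\lambda-z_S|<r'/6$ lies in $\mathbb{D},$ and
Proposition~\ref{norm} implies
\begin{equation}\label{cylinder}
L_S|a_0|^2\leqslant CTA.
\end{equation}

We now define $\ell_S$ and $\varepsilon_S.$ Let $\tilde Z$ be the
preimage of $Z$ in $X^+.$ The chains
$\hat e=\tilde e-\sigma\tilde e$ form a basis of the $\sigma$-odd
part of $H_1(X^+,\tilde Z;\mathbb{R}).$ Let $\gamma_S$ be a closed
lift of the circle $|\lambda-z_S|=2r_S,$ and put
$\hat\gamma_S=\gamma_S-\sigma\gamma_S.$

By minimality, the edges of $\Gamma$ with both ends in $S$ form
a tree spanning $S.$ The circle is homotopic to a walk around this
tree, which passes twice along each of its edges. Hence
$$
\hat\gamma_S=2\sum_e\ell_{S,e}\,\hat e,\qquad\ell_{S,e}\in\{0,1,-1\}.
$$
Put $\ell_S(x)=\sum_e\ell_{S,e}x_e.$ Integrating $\omega$ we find
$a_0=\ell_S(p)/(\pi i)$ on the sheet of $\gamma_S.$ Together
with~\eqref{cylinder} and $|a_0|\leqslant CM,$ this proves~(3).

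Let $\varepsilon_{S,e}$ be the intersection number
$\tilde e\cdot\hat\gamma_S.$ An edge with exactly one end in $S$
crosses the circle once. No other edge meets it, because the discs
having the edges as diameters contain no point of $Z.$ This proves~(1).

The circles of different active clusters are disjoint, so
$4\ell_S(\varepsilon_{S'})=\hat\gamma_S\cdot\hat\gamma_{S'}=0.$
The kernel of the map
$H_1(X^+\setminus\tilde Z)\to H_1(X^+,\tilde Z)$ is spanned by small
loops around the ramification points, which are $\sigma$-invariant.
So this map is injective on the odd part. A relation between the forms
$\ell_S$ is therefore a relation between the classes $\hat\gamma_S$
in $H_1(X^+\setminus\tilde Z),$ and it is inherited by their
intersection numbers. This proves~(2).

It remains to prove~(4). Consider the half of an edge $e$ adjacent to
its end $z,$ parametrized by $t=|\lambda-z|\in(0,|e|/2].$ The disc
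$D(\lambda,t)$ contains no point of $Z.$ Since
$|\lambda-1/\bar\alpha_j|\geqslant|\lambda-\alpha_j|$ for
$|\lambda|\leqslant1,$ it contains no point of $B.$
Proposition~\ref{pointwise} gives $|f|\leqslant CM/t.$

The intervals $[4r_S,r'_S/4],$ for the clusters $S$ containing $z,$
are disjoint. Such an interval misses $(0,|e|/2]$ if the other end of
$e$ is in $S.$ Otherwise the half-edge covers all of it.
Suppose that $t\leqslant1/100$ and that no distance from $z$ to a point
of $Z^*$ lies in $[t/100,100t].$ Then $S=Z^*\cap D(z,t)$ is a cluster
and $t$ belongs to its interval. Thus the values of $t$ outside all
the intervals have measure at most $C$ with respect to $dt/t,$ and
they contribute $O(M)$ to $p_e.$

On the intervals we apply~\eqref{radial}. The sign of the term
$a_0L_S$ changes with the sheet and with the orientation of $e,$
exactly as $\varepsilon_{S,e}$ does. Adding the two halves of $e$
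we obtain~(4). $\Box$

\section{Counting the labels}\label{counting-section}

Let $(\ell_S,\varepsilon_S)$ be a family of at most $g$ forms and
vectors with properties (1) and (2) of Proposition~\ref{structure}.
There are only finitely many such families. For positive numbers
$a=(a_S)$ put
$$
\Pi(a)=\max_I\prod_{S\in I}a_S,
$$
where $I$ runs over the sets, possibly empty, such that the forms
$\ell_S,$ $S\in I,$ are linearly independent.

\begin{Proposition}\label{body}
Let $U\geqslant1,$ $u_S\geqslant1$ and $s_S>0.$ The set
$$
K=\Bigl\{x\in\sum_S[-s_S,s_S]\,\varepsilon_S+[-U,U]^E\ :\
|\ell_S(x)|\leqslant u_S\text{ for all }S\Bigr\}
$$
contains at most $C\,U^{g+2}\,\Pi(s_S/U)\big/\Pi(U/u_S)$ integer points.
\end{Proposition}

\noindent{\bf Proof.} The set $K$ is convex and symmetric, and
contains a ball of radius $c$ about the origin. So the number of its
integer points is at most $C$ times its volume.

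Let $W$ be the span of the vectors $\varepsilon_S,$ and let $k=\dim W.$
A section of $K$ parallel to $W$ lies in a translate of the sum of the
segments $[-2s_S,2s_S]\varepsilon_S$ and a cube in $W$ of side $CU.$
The volume of a sum of segments is a sum of absolute values of
determinants. If some vectors $\varepsilon_S$ are independent, then so
are the corresponding forms $\ell_S.$ Hence the section has volume at
most $CU^k\,\Pi(s_S/U).$

The forms $\ell_S$ vanish on $W.$ The projection of $K$ to
$\mathbb{R}^E/W$ lies in a ball of radius $CU$ and satisfies
$|\ell_S|\leqslant u_S.$ Its volume is at most
$CU^{g+2-k}\prod_{S\in I}(u_S/U)$ for every independent set $I.$
We take the best $I$ and multiply the two estimates. $\Box$

\begin{Proposition}\label{labels}
The minimal tori of area at most $A$ with spectral curves in
$\mathcal{H}^g$ have at most $CA^{g+2}(\log A)^{2g+1}$ different
labels $(m,n).$
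\end{Proposition}

\noindent{\bf Proof.} Let $H,$ $u_S$ and $v_S$ be the least powers of
two which are not smaller than $M,$ $1+|\ell_S(m)|$ and $1+|\ell_S(n)|$
respectively. By Proposition~\ref{structure}(3) they do not exceed
$CA.$ So there are at most $C(\log A)^{2g+1}$ possibilities for these
numbers together with the family $(\ell_S,\varepsilon_S).$ We fix one
of them and show that it accounts for at most $CA^{g+2}$ labels.

Every complex number can be written as $w=w'\tau-w''$ with real
$w',w''.$ Since $|\Re\tau|\leqslant\frac12,$ we have
$$
|w'|=|\Im w|/T,\qquad|w''|\leqslant|\Re w|+|w'|/2.
$$
If $w=O(M),$ then $M^2\leqslant TA$ gives $|w'|\leqslant CA/H$ and
$|w''|\leqslant CH.$

Now let $w=L_S\varrho/(\pi i),$ where
$\varrho=\ell_S(p)=\ell_S(m)\tau-\ell_S(n).$ We claim that
\begin{equation}\label{long}
|w'|\leqslant CA/v_S,\qquad|w''|\leqslant CA/u_S.
\end{equation}
This is trivial if $\varrho=0.$ Otherwise
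$|\varrho|\geqslant c\max(u_S,v_S)$ and
$L_S\leqslant CTA/|\varrho|^2,$ so $|w'|\leqslant CA/\max(u_S,v_S).$
Further, $|\Re w|=L_S|\Im\varrho|/\pi.$ This vanishes if $\ell_S(m)=0,$
and otherwise it is at most $CTA/|\Im\varrho|=CA/|\ell_S(m)|.$
This proves~\eqref{long}.

By formula~\eqref{p} and Proposition~\ref{structure}(4), the labels
satisfy
\begin{align*}
m&\in\sum_S\Bigl[-\frac{CA}{v_S},\frac{CA}{v_S}\Bigr]\varepsilon_S
+\Bigl[-\frac{CA}{H},\frac{CA}{H}\Bigr]^E,&|\ell_S(m)|&\leqslant u_S,\\
n&\in\sum_S\Bigl[-\frac{CA}{u_S},\frac{CA}{u_S}\Bigr]\varepsilon_S
+[-CH,CH]^E,&|\ell_S(n)|&\leqslant v_S.
\end{align*}
Since $c\leqslant H\leqslant2A,$ we may assume that both cubes have
side at least $2.$ By Proposition~\ref{body}, the numbers of possible
vectors $m$ and $n$ are at most
$$
C\Bigl(\frac AH\Bigr)^{g+2}\frac{\Pi(H/v_S)}{\Pi\bigl(A/(Hu_S)\bigr)}
\qquad\text{and}\qquad
CH^{g+2}\,\frac{\Pi\bigl(A/(Hu_S)\bigr)}{\Pi(H/v_S)}.
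$$
The product of these two numbers is at most $CA^{g+2}.$ $\Box$

\section{Opening double points of a rational curve}

For the lower bound we must show that the period conditions are
independent on some open set of curves. Let
$\operatorname{Gr}(2,g+2)$ denote the Grassmannian of planes in
$\mathbb{R}^{g+2}.$ Its dimension is $2g,$ the same as that of
$\mathcal{H}^g.$

\begin{Proposition}\label{open}
There are a nonempty open set $\mathcal{U}\subset\mathcal{H}^g$ and
injective linear maps
$\iota_\alpha:\mathcal{B}_\alpha\to\mathbb{R}^{g+2},$ depending
continuously on $\alpha\in\mathcal{U},$ with the following properties.
The map $\alpha\mapsto\iota_\alpha(\mathcal{B}_\alpha)$ is a
diffeomorphism onto an open subset of $\operatorname{Gr}(2,g+2).$
If $\Theta$ is closing, then $\iota_\alpha(\Theta)\in\mathbb{Z}^{g+2},$
and if $\iota_\alpha(\Theta)\in2\mathbb{Z}^{g+2},$ then $\Theta$
is closing.
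\end{Proposition}

\noindent{\bf Proof.} Put $\lambda=e^{2it}$ and
$\alpha_j=e^{2i(t_j+i\delta_j)},$ where $0<t_1<\dots<t_g<\pi/2$ and
the numbers $\delta_j>0$ are small. Put $\eta_j=\sinh^2\delta_j$ and
$$
w_j(t)=\sin(t-t_j)\sqrt{1+\frac{\eta_j}{\sin^2(t-t_j)}}.
$$
This function is holomorphic outside the slits joining
$t_j\pm i\delta_j$ and their translates by $\pi\mathbb{Z}.$ Up to
a positive constant, $y=e^{i(g+1)t}w_1\cdots w_g.$ The slit cylinder
$\mathbb{C}/2\pi\mathbb{Z}$ is thus identified with
$X_\alpha\setminus\{P_0,P_\infty\}$ cut along $g$ cycles, and $\sigma$
acts by $t\mapsto t+\pi.$

Consider the differentials
$$
dx=\frac{R(t)\,dt}{w_1\cdots w_g},
$$
where $R$ is a real trigonometric polynomial of degree at most $g+1$
with $R(t+\pi)=(-1)^{g+1}R(t).$ These polynomials form a space of
dimension $g+2.$ We require that the integrals of $dx$ over small fixed
circles around $t_1,\dots,t_g$ vanish. These are $g$ real conditions,
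analytic in $(t_j,\eta_j)$ near $\eta=0.$ For $\eta=0$ they become
$R(t_j)=0$ and are independent. Hence the solutions form a plane
depending analytically on the parameters.

Each solution has a unique primitive with $x(t+\pi)=-x(t).$ Near the
$j$-th slit it has the form
\begin{equation}\label{local}
x=c_j+w_jf_j,
\end{equation}
where $f_j$ is holomorphic across the slit. The number
$c_j=\oint x\,w_j^{-1}dt\big/\oint w_j^{-1}dt$ is real, and both $c_j$
and $f_j$ are analytic in the parameters. The periods of $dx$ on
$X_\alpha$ are generated by the numbers $2c_j.$ So the differentials
$\Theta=\pi i\,dx$ form the space $\mathcal{B}_\alpha.$ We define
$$
\iota_\alpha(\Theta)=\bigl(x(0),x(\pi/2),c_1,\dots,c_g\bigr).
$$
The last sentence of the Proposition follows by considering
$\mu=\pm e^{\pi ix}.$

For $\eta=0$ the solutions are spanned by $\cos t$ and $\sin t.$
For small $\eta$ we can therefore take a basis of solutions, written
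as an $\mathbb{R}^2$-valued function $x,$ with $x(0)=(1,0)$ and
$x(\pi/2)=(0,1).$ Then $\iota_\alpha$ is injective, and the vectors
$c_1,\dots,c_g\in\mathbb{R}^2$ are coordinates of its image in the
Grassmannian. It suffices to prove that the map
$(t_j,\eta_j)\mapsto(c_j)$ has an invertible differential at $\eta=0.$

For $\eta=0$ we have $x(t)=(\cos t,\sin t)$ and $c_j=x(t_j).$
Variation of $t_j$ moves only $c_j,$ in the direction $x'(t_j).$
Hence we must show that the matrix
$$
J_{jk}=\bigl\langle x(t_j),\partial c_j/\partial\eta_k\bigr\rangle
$$
is invertible. Let a dot denote $\partial/\partial\eta_k$ at $\eta=0.$
By~\eqref{local}, near $t_k$ we have
$$
\dot x=\dot c_k+\frac{x(t)-x(t_k)}{2\sin^2(t-t_k)}+O(t-t_k)
=\frac{x'(t_k)}{2\sin(t-t_k)}+\dot c_k-\frac{x(t_k)}4+O(t-t_k).
$$
For $j\ne k$ the function $\dot x$ is regular at $t_j,$ and
$\dot c_j=\dot x(t_j).$ Moreover, $\dot x$ is $\pi$-antiperiodic,
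grows at most like $e^{|\Im t|},$ and vanishes at $0$ and $\pi/2.$
These properties determine it,
$$
\dot x(t)=x'(t_k)\left(\frac1{2\sin(t-t_k)}
+\frac{\cos(t+t_k)}{\sin2t_k}\right).
$$
Since $\langle x(t_j),x'(t_k)\rangle=\sin(t_j-t_k),$ we obtain
$$
J_{kk}=\frac14,\qquad J_{jk}=\frac{\sin2t_j}{2\sin2t_k}\quad(j\ne k).
$$
This matrix is conjugate to the matrix with $\frac14$ on the diagonal
and $\frac12$ elsewhere. Its eigenvalues are $(2g-1)/4$ and $-1/4,$
so it is invertible. By the inverse function theorem we can take for
$\mathcal{U}$ a small open set on which all $\eta_j$ are positive.
$\Box$

\section{Proof of the Theorem}

\subsection{The upper bound}

We number the points of $\alpha.$ Let us fix an oriented tree on the
numbered vertex set $Z,$ and a pair $(m,n)$ which occurs together with
this tree as the labels of some torus of area at most $A.$
Let $\mathcal{S}(m,n,A)$ be the set of $\alpha\in\mathcal{H}^g$
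for which this tree has least length, and for which there exist
$\Theta_1,\Theta_2\in\mathcal{B}_\alpha,$ a number $\tau$ in the
fundamental domain and lifts of the edges such that
$$
\beta(\Theta_2)=\tau\beta(\Theta_1)\ne0,\qquad
\int_{\tilde e}\frac{\tau\Theta_1-\Theta_2}{\pi i}=m_e\tau-n_e,\qquad
2\,\bigl|\Res_{P_0}q_1\Theta_2\bigr|\leqslant A.
$$
By Proposition~\ref{closing}, such differentials $\Theta_1,\Theta_2$
are closing. Proposition~\ref{Hitchin} then shows that
$\mathcal{S}_g(A)$ is exactly the union of the sets
$\mathcal{S}(m,n,A)$ over all these trees and pairs.

Let us now regard $m,n,A$ as real parameters. A lift of an edge is
specified by the value of $y$ at its midpoint. Cycles generating
$H_1(X_\alpha)$ and avoiding the poles can be chosen to depend
semialgebraically on $\alpha.$ So all the conditions above, including
those which define $\mathcal{B}_\alpha,$ are semialgebraic relations
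between the parameters and convergent integrals of semialgebraic
functions.

Comte, Lion and Rolin~\cite{CLR} proved that such parametric integrals
are definable in the o-minimal structure
$\mathbb{R}_{\mathrm{an},\exp}.$ In a family of sets definable in an
o-minimal structure, the number of connected components is uniformly
bounded, see the paper~\cite{DM}. Hence each $\mathcal{S}(m,n,A)$ has
at most $C$ components. There are finitely many trees, and
Proposition~\ref{labels} gives
$$
N_g(A)\leqslant CA^{g+2}(\log A)^{2g+1}.
$$

\subsection{The lower bound}

The height of a rational plane $V\subset\mathbb{R}^{g+2}$ is the
covolume of the lattice $V\cap\mathbb{Z}^{g+2}.$ Schmidt~\cite{Schmidt}
proved that, for $g\geqslant1,$ the number of rational planes of height
at most $D$ is asymptotic to a positive multiple of $D^{g+2}.$

Let $\mathcal{U}'$ be a nonempty open set with compact closure in the
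set $\mathcal{U}$ from Proposition~\ref{open}, and let $\mathcal{V}$ be
its image in $\operatorname{Gr}(2,g+2).$ Finitely many translates of
$\mathcal{V}$ by elements of $GL_{g+2}(\mathbb{Q})$ cover the
Grassmannian, and each of these elements changes heights by a bounded
factor. Therefore, for large $D,$ the set $\mathcal{V}$ contains at
least $cD^{g+2}$ rational planes of height at most $D.$

Let $V=\iota_\alpha(\mathcal{B}_\alpha)$ be one of them. A basis of
$2(V\cap\mathbb{Z}^{g+2})$ gives two linearly independent closing
differentials. By Proposition~\ref{Hitchin}, $X_\alpha$ is the spectral
curve of a minimal torus. The residue in~\eqref{area} is an alternating
bilinear form on $\mathcal{B}_\alpha$ which depends continuously on
$\alpha.$ So the area of this torus is at most $CD.$ Taking $D=A/C$ we
obtain at least $cA^{g+2}$ distinct points of
$\mathcal{S}_g(A)\cap\mathcal{U}'.$

Finally, every point of $\mathcal{S}_g(A)\cap\mathcal{U}$ corresponds to
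a rational plane, so this set is countable. A connected subset of
$\mathcal{H}^g$ with more than one point has uncountably many points in
every neighbourhood of each of its points. Hence each of the points
found above is a connected component of $\mathcal{S}_g(A),$ and
$N_g(A)\geqslant cA^{g+2}.$ $\Box$

\end{document}
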